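\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\medskip}
\newcommand{\tab}{\hspace{.18in}}
\newcommand{\Add}{\textsc{Add}}
\newcommand{\Rem}{\textsc{Remove}}
\newcommand{\Sel}{\textsc{Select}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}

\title{The Randomness Recycler up to and at the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect sampler is interruptible if its running time is independent of its output. Fill and Huber introduced the randomness recycler and used it to sample weighted independent sets interruptibly, in linear expected time, for fugacity $\lambda<4/(3\Delta-4)$ on graphs of maximum degree $\Delta$. We extend their method to the whole tractable range, which ends at the uniqueness threshold $\lambda_c(\Delta)\sim e/\Delta$. For $\lambda\le(1-\delta)\lambda_c(\Delta)$ we give an interruptible sampler with expected time $O_\delta(n+m)$ on graphs with $n$ vertices and $m$ edges, with a constant that does not depend on $\Delta$. The order $n+m$ is optimal, although $O_\delta(n)$ is attainable without interruptibility. At $\lambda=\lambda_c(\Delta)$ we give an interruptible sampler with polynomial expected time. We do not obtain linear time at the threshold itself.
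\end{abstract}

\section{Introduction}

A Markov chain run for a fixed time returns a sample whose law is only close to the target. A perfect sampler, such as coupling from the past~\cite{PW}, removes this error at the price of a random running time $T$. If $T$ is correlated with the output, a user who discards slow runs brings the error back. Following Fill~\cite{Fill}, we call a perfect sampler \emph{interruptible} if $T$ and the output are independent. Such an algorithm can be given any deadline, and whatever it returns by then has exactly the right law.

The randomness recycler (RR) of Fill and Huber~\cite{FH} is an interruptible method. It keeps an exact sample on a subgraph and tries to enlarge the subgraph. When an attempt fails, it gives up only the vertices about which the failure has revealed something. Their main theorem concerns weighted independent sets in a graph of maximum degree $\Delta$. It gives linear expected time for fugacity $\lambda<1/(2\Delta-1)$ and, after refinements, for $\lambda<4/(3\Delta-4)$. They hoped that a better rejection step would let RR catch up with Markov chains.

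The limit for all efficient methods is now known to be
\[
\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}} .
\]
For fixed $\Delta\ge3$, approximate sampling takes polynomial time when $\lambda\le\lambda_c(\Delta)$~\cite{Weitz,CCYZ}, and for larger $\lambda$ it cannot unless $NP=RP$~\cite{Sly,SS,GSV}. Very recently, perfect samplers with linear expected time have been found for all $\lambda<\lambda_c(\Delta)$~\cite{DT,LWYZ}. They decide the vertices one at a time by recursions of random length, and their guarantees do not include interruptibility.

We show that interruptibility can be had on the entire range. Below the threshold, RR runs in time linear in the size of the graph, with no restriction on the degrees (Theorem~\ref{thm:main}). At the threshold it runs in polynomial time (Theorem~\ref{thm:crit}), although no deterministic polynomial-time approximation of the partition function is known to us there. We also show that on dense graphs interruptibility has an unavoidable cost, and that Theorem~\ref{thm:main} pays no more than this cost (Theorem~\ref{thm:lower}).

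The change we make to RR is simple to describe. Before placing a vertex in the independent set, we clear its neighborhood. Clearing a vertex may release other vertices, which are then added back by the same procedure. The factors by which these two operations multiply weights obey Weitz's recursion~\cite{Weitz}, so failures become rare as the recursion deepens. Most of the work goes into realizing these factors exactly, in bounded time, without computing them.

Section~\ref{sec:wis} presents the algorithm and bounds its running time. Section~\ref{sec:rr} proves correctness for a general class of such algorithms. Section~\ref{sec:app} applies this to the critical fugacity and proves the lower bound, and Section~\ref{sec:conc} reviews what remains open.

\section{Weighted Independent Sets}\label{sec:wis}

Let $G=(V,E)$ have $n$ vertices, $m$ edges and maximum degree at most $\Delta\ge3$, and let $\lambda>0$. For $H\subseteq V$, let $w_H$ be the measure giving weight $\lambda^{|x|}$ to each independent set $x\subseteq H$. Let $Z(H)$ be its total mass and $\pi_H=w_H/Z(H)$. The target is $\pi=\pi_V$.

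Put $d=\Delta-1$. The quantity $d\lambda_c(d+1)=(d/(d-1))^{d+1}$ decreases in $d$ from the value $8$ at $d=2$. So $\lambda\le\lambda_c(\Delta)$ implies
\begin{equation}\label{eq:crude}
\lambda\le4,\qquad \lambda d\le8,\qquad \lambda\Delta\le12 .
\end{equation}

The graph is given by adjacency lists. A \emph{step} is a memory access, an arithmetic operation, a comparison, or the draw of a uniform index or of a uniform number in $[0,1]$. We count steps, rather than iterations of a loop, both in time bounds and in the definition of interruptibility.

The algorithm keeps a \emph{current set} $A\subseteq V$ and an independent set $X\subseteq A$, whose members are called \emph{occupied}. It moves vertices in blocks of size at most $\kappa$. A \emph{pair} $s=(H,B)$ consists of disjoint sets $H,B\subseteq V$ with $1\le|B|\le\kappa$. We write
\[
R(s)=Z(H\cup B)/Z(H)-1 .
\]
Given $v\in B$, cut the list of neighbors of $v$ in $H$ into consecutive blocks $B_1,\dots,B_j$, all of size $\kappa$ except perhaps the last. Put $H_0=H\setminus N(v)$ and $H_i=H_{i-1}\cup B_i$, so that $H_j=H$. The pairs $(H_{i-1},B_i)$ are the \emph{children} of $s$ at $v$, and $\mathcal C(s,v)$ is the set of them.

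A pair is \emph{inner} if each vertex of $B$ has at most $d$ neighbors in $H$. Every child is inner, because its vertices are adjacent to $v$ and $v\notin H$.

There are two operations, each with a depth $h\ge0$. The routine \Sel, described below, never looks at $X$.

\begin{center}
\begin{tabular}{|l|}
\hline
$\Add_h(H,B)$ \quad (begins with $A=H$)\\
\tab {\bf Call} $\Sel_h(H,B)$\\
\tab {\bf If} it returns ``stop'', {\bf fail}\\
\tab {\bf If} it returns ``insert $I$'', where $I\subseteq B$\\
\tab\tab {\bf If} $X\cup I$ is independent, {\bf set} $X\leftarrow X\cup I$, $A\leftarrow H\cup B$\\
\tab\tab {\bf Else} recycle and {\bf fail}\\
\tab {\bf If} it returns ``clear $v$'', where $v\in B$\\
\tab\tab {\bf For} $i=j,\dots,1$, {\bf call} $\Rem_{h-1}(H_{i-1},B_i)$\\
\tab\tab {\bf Set} $X\leftarrow X\cup\{v\}$, $A\leftarrow H\cup B$\\
\hline
$\Rem_h(H,B)$ \quad (begins with $A=H\cup B$)\\
\tab {\bf If} $X\cap B=\emptyset$, {\bf set} $A\leftarrow H$\\
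\tab {\bf Else if} $h\ge1$ and $X\cap B=\{v\}$\\
\tab\tab {\bf Set} $X\leftarrow X\setminus\{v\}$, $A\leftarrow H_0$\\
\tab\tab {\bf For} $i=1,\dots,j$, {\bf call} $\Add_{h-1}(H_{i-1},B_i)$\\
\tab {\bf Else} recycle and {\bf fail}\\
\hline
\end{tabular}
\end{center}

A failure ends all calls in progress and leaves $A$ and $X$ as they are. Recycling works as follows. In \Add, nothing is changed if $I$ itself is not independent. Otherwise we inspect the neighbors of $I$ in $H$, in a fixed order, as far as the first occupied one. In \Rem\ we inspect $B$ in order as far as the second occupied vertex, or the first if $h=0$. In both cases we delete the occupied vertices found from $X$, and we delete their neighbors and all inspected vertices from $A$.

Let $a_h(s)$ be the probability that $\Sel_h(s)$ returns ``insert $\emptyset$''. Define $b_0(s)=1$ and, for $h\ge1$,
\begin{equation}\label{eq:b}
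b_h(s)=1+\lambda\sum_{v\in B}\ \prod_{s'\in\mathcal C(s,v)}a_{h-1}(s'),
\qquad
D_v=\prod_{s'\in\mathcal C(s,v)}b_{h-1}(s') .
\end{equation}
We call $\Sel_h(s)$ \emph{balanced} if, with $a=a_h(s)$,
\begin{equation}\label{eq:bal}
\PP(\text{insert }I)=a\lambda^{|I|}\quad(|I|\ne1),
\qquad
\PP(\text{insert }\{v\})+D_v\,\PP(\text{clear }v)=a\lambda\quad(v\in B).
\end{equation}
At depth $0$, ``clear'' is never returned and its term is omitted. Section~\ref{sec:rr} shows that under (\ref{eq:bal}) a successful \Add\ turns $w_H$ into $a_h(s)\,w_{H\cup B}$, and a successful \Rem\ turns $w_{H\cup B}$ into $b_h(s)\,w_H$.

Now let $0<\delta<1$ and $\lambda\le(1-\delta)\lambda_c(\Delta)$. Since $\lambda_c$ is decreasing, we may assume that $\Delta$ is the larger of $3$ and the true maximum degree. For a small absolute constant $c\le1/32$, put
\[
\eps=c\delta^5,\quad \kappa=\max(1,\lfloor\eps d\rfloor),\quad
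k=1+\lceil10\delta^{-1}\ln(1/\eps)\rceil,\quad M=2^{18},\quad J=\lceil M\ln(1/\eps)\rceil .
\]

$\Sel_0$ puts each vertex of $B$ into $I$ independently with probability $\lambda/(1+\lambda)$ and returns ``insert $I$''. It is balanced, with $a_0=(1+\lambda)^{-|B|}$.

For $h\ge1$ we cannot afford to compute $D_v$, but we can flip a coin that shows heads with probability $D_v/M$. For a child $s'=(H',B')$, a coin of probability $b_{h-1}(s')/(1+\lambda|B'|)$ is obtained as follows. Declare heads with probability $1/(1+\lambda|B'|)$. Otherwise, declare tails if $h=1$. If $h\ge2$, pick $u\in B'$ uniformly and declare heads exactly when $\Sel_{h-2}$ returns ``insert $\emptyset$'' on every pair in $\mathcal C(s',u)$. We flip one such coin for each child, and one more of probability $M^{-1}\prod_{s'}(1+\lambda|B'|)\le e^{12}/M<1$. All show heads with probability $D_v/M$. So we can also flip coins of probability $q_v^i$, where $q_v=1-D_v/M$.

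\begin{center}
\begin{tabular}{|l|}
\hline
$\Sel_h(H,B)$ \quad ($h\ge1$)\\
\tab {\bf Repeat} at most $\lceil\eps^{-2}\rceil$ times\\
\tab\tab {\bf Draw} a proposal with probability proportional to its weight:\\
\tab\tab\tab a set $I\subseteq B$, of weight $\lambda^{|I|}$, or\\
\tab\tab\tab $(v,i)$ with $v\in B$ and $0\le i<J$, of weight $\lambda/M$\\
\tab\tab {\bf If} it is a set $I$ with $|I|\ne1$, {\bf return} ``insert $I$''\\
\tab\tab {\bf If} it is $\{v\}$, {\bf return} ``insert $\{v\}$'' with probability $q_v^J$\\
\tab\tab {\bf If} it is $(v,i)$, {\bf return} ``clear $v$'' with probability $q_v^i$\\
\tab {\bf Return} ``stop''\\
\hline
\end{tabular}
\end{center}

The rounds are independent and identical, so the answers other than ``stop'' have probabilities proportional to their accepted weights in one round. The routine is therefore balanced, by the identity
\begin{equation}\label{eq:geom}
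\lambda q_v^J+D_v\,\frac{\lambda}{M}\sum_{i<J}q_v^i=\lambda .
\end{equation}

The main program has two loops. The first is the original algorithm of~\cite{FH}, run on the vertices of low degree.

\begin{center}
\begin{tabular}{|l|}
\hline
{\bf Recursive Randomness Recycler for Independent Sets}\\
\tab {\bf Set} $A\leftarrow\emptyset$, $X\leftarrow\emptyset$, $V_1\leftarrow\{v:\deg v\le\Delta/48\}$\\
\tab {\bf While} $A\ne V_1$, {\bf choose} $v\in V_1\setminus A$ and {\bf call} $\Add_0(A,\{v\})$\\
\tab {\bf While} $A\ne V$, {\bf choose} $B\subseteq V\setminus A$ of size $\min(\kappa,|V\setminus A|)$ and {\bf call} $\Add_k(A,B)$\\
\tab {\bf Return} $X$\\
\hline
\end{tabular}
\end{center}

The vertices still to be added are kept on a stack, from which the choices are made. Vertices that are in $A$ before a failed iteration but not after it are called \emph{lost}, and they go back on the stack. Each iteration is padded with idle steps to a length specified in the proof below.

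\begin{thm}\label{thm:main}
If $\lambda\le(1-\delta)\lambda_c(\Delta)$, the procedure above is an interruptible perfect sampler for $\pi$. Its expected number of steps is at most $K(\delta)(n+m)$, where
\[
K(\delta)=\exp\bigl(O(\delta^{-1}\log^2(2/\delta))\bigr)
\]
and the implied constant is absolute.
\end{thm}

We need one analytic fact. Let $\psi(u)=\sinh^2(u/2)$ for $u\ge0$, and let $\phi=\psi^{-1}$. Then $\psi'=\sqrt{\psi(1+\psi)}$, the function $\phi$ is concave, and $\phi(t)\le2\sqrt t$. For $|B|=1$ the next lemma is the contraction estimate of~\cite{LLY}, in the mean-square form of~\cite{SSSY}.

\begin{lem}\label{lem:contr}
Let $\ell\ge2$, $0\le\theta<1$ and $|B|\lambda\le(1-\theta)\lambda_c(\ell+1)$. For nonnegative arrays indexed by $B\times\{1,\dots,\ell\}$, put
\[
F(t)=\lambda\sum_{v\in B}\prod_{i=1}^{\ell}\frac1{1+t_{v,i}},\qquad
\Gamma(u)=\phi\bigl(F(\psi(u))\bigr),\qquad
\|u\|=\max_{v}\Bigl(\frac1\ell\sum_iu_{v,i}^2\Bigr)^{1/2},
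\]
where $\psi$ acts entrywise. Then $|\Gamma(u)-\Gamma(u')|\le\sqrt{1-\theta/5}\;\|u-u'\|$.
\end{lem}

\begin{proof}
Let $t=\psi(u)$, $p_{v,i}=t_{v,i}/(1+t_{v,i})$, $P_v=\sum_ip_{v,i}$ and $F_v=\lambda\prod_i(1-p_{v,i})$. Then
\[
|\partial\Gamma/\partial u_{v,i}|=F_v\sqrt{p_{v,i}}\big/\sqrt{F(1+F)} .
\]
By Cauchy--Schwarz, used twice, the derivative of $\Gamma$ in a direction of norm $1$ has absolute value at most
\[
\frac{\sum_vF_v\sqrt{\ell P_v}}{\sqrt{F(1+F)}}\le\Bigl(\frac{\sum_vF_v\,\ell P_v}{1+F}\Bigr)^{1/2}.
\]
By the inequality of arithmetic and geometric means,
\[
F_v(\ell P_v-1)\le\lambda\max_{0\le z\le1}(1-z)^\ell(\ell^2z-1)=\lambda/\lambda_c(\ell+1),
\]
the maximum being at $z=1/\ell$. Hence $\sum_vF_v\ell P_v\le F+1-\theta$. Since $F\le4$, the derivative is at most $\sqrt{1-\theta/5}$. Integrate along the segment from $u$ to $u'$.
\end{proof}

A vertex with fewer than $\ell$ children is covered by setting the missing entries to $0$.

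\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Exactness and interruptibility are Theorem~\ref{thm:correct} below. That theorem also shows that each iteration starts with $X$ distributed as $\pi_A$, given the record of the earlier iterations. Here we bound the time.

\smallskip
\emph{Parameters.} Let $\ell=\lceil d/\kappa\rceil$ and $\omega=8\kappa/d$. Then $\kappa\lambda\le\omega$ and $4\eps\le\omega\le4$, and $\omega\le8\eps$ if $\kappa\ge2$. Also $2\le\ell\le\min(d,2/\eps+1)$ and $\kappa\ell\le(1+\eps)d$. A vertex of $B$ has at most $\ell$ children in an inner pair, and at most $\ell+1$ in any pair. Because $d\lambda_c(d+1)\le\ell\lambda_c(\ell+1)$,
\begin{equation}\label{eq:block}
\kappa\lambda\le(1-\delta)\frac{\kappa\ell}{d}\,\lambda_c(\ell+1)\le(1-\delta/2)\,\lambda_c(\ell+1).
\end{equation}

\smallskip
\emph{The probability of failure.} Put $R_h^-=b_h-1$ and $R_h^+=1/a_h-1$. By Lemma~\ref{lem:exact} below, \Add\ started from $\pi_H$ succeeds with probability $a_h(1+R)$, and \Rem\ started from $\pi_{H\cup B}$ succeeds with probability $b_h/(1+R)$. Hence $R^-_h\le R\le R^+_h$, and \Add\ fails with probability at most $R_h^+-R_h^-$.

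For $h\ge1$ we claim that
\begin{equation}\label{eq:rec}
R_h^-=F(R^+_{h-1}),\qquad R_h^+\le F(R^-_{h-1})+12\eps\omega,
\end{equation}
where the arguments of $F$ are the values at the children. The equality is (\ref{eq:b}).

For the inequality, let $W$ be the total accepted weight in one round of \Sel. Since $D_v\ge1$, we have $q_v^J\le\eps$. The sets with $|I|\ge2$ exist only if $\kappa\ge2$, and then their total weight is at most $(\kappa\lambda)^2\le8\eps\omega$. So
\[
W\le1+\sum_{v\in B}\lambda/D_v+9\eps\omega ,
\]
and the same estimates give $W\le6$. The total weight of the proposals is at most $9+4\ln(1/\eps)\le1/\eps$, and $\emptyset$ is always accepted. Thus ``stop'' has probability at most $e^{-1/\eps}\le\eps^2$, and
\[
1/a_h\le W/(1-\eps^2)\le W+12\eps^2\le W+3\eps\omega .
\]
This proves (\ref{eq:rec}). It follows that $R^+_h\le2\omega$ for $h\ge1$, and the same is true for $h=0$.

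Let $\Psi_h$ be the maximum of $\phi(R^+_h)-\phi(R_h^-)$ over inner pairs. Then $\Psi_0\le3\sqrt\omega$. By (\ref{eq:block}), (\ref{eq:rec}), Lemma~\ref{lem:contr} and the subadditivity of $\phi$,
\[
\Psi_h\le(1-\delta/20)\Psi_{h-1}+7\sqrt{\eps\omega}.
\]
The choice of $k$ gives $\Psi_{k-1}\le143\sqrt{\eps\omega}/\delta$. We have $\psi'\le\sqrt{18\omega}$ wherever $\psi\le2\omega$. So $R^+_{k-1}-R^-_{k-1}\le610\,\omega\sqrt\eps/\delta$ for inner pairs.

For an arbitrary pair, $F$ has at most $\kappa(\ell+1)$ arguments, and each partial derivative is at most $\lambda$ in absolute value. Moreover $\kappa\lambda(\ell+1)\le12$ by (\ref{eq:block}) and (\ref{eq:crude}). One more use of (\ref{eq:rec}) yields
\begin{equation}\label{eq:fail}
\PP(\Add_k\text{ fails})\le8000\,\omega\sqrt\eps/\delta .
\end{equation}

\smallskip
\emph{The loss at a failure.} Completed calls lose nothing. When a failure occurs there are at most $k$ enclosing calls in progress, and each has taken at most $\kappa+\Delta\le2\Delta$ vertices out of $A$. The failing call takes out at most $3\Delta$ more if it is a \Rem, and at most $(|I|+1)\Delta$ if it is a failed insertion of $I$.

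To bound $|I|$, fix $X$ and call $I$ \emph{blocked} if $X\cup I$ is not independent. A blocked set with $|I|\ge2$ contains a blocked set of size two, and such sets occur only when $\kappa\lambda\le8\eps\le1/4$. Therefore
\[
\sum_{I\text{ blocked},\ |I|\ge2}|I|\lambda^{|I|}
\le(2+\kappa\lambda)e^{\kappa\lambda}\sum_{I\text{ blocked},\ |I|=2}\lambda^2
\le3\sum_{I\text{ blocked},\ |I|\ge2}\lambda^{|I|}.
\]
By (\ref{eq:bal}), the mean of $|I|$ given a failed insertion is at most $3$. So the expected loss given a failure is at most $(2k+4)\Delta$.

Together with (\ref{eq:fail}), this bounds the expected loss in an iteration of the second loop by $O(\kappa k\sqrt\eps/\delta)$. As $c\to0$, the quantity $k\sqrt\eps/\delta$ tends to $0$ uniformly in $\delta$. Fix $c$ so that the probability of failure is at most $1/4$ and the expected loss is at most $\kappa/4$.

\smallskip
\emph{The second loop.} Consider the potential $|V\setminus A|+\kappa\mathbf 1[A\ne V]$. A success lowers it by at least $\kappa$, so it falls by at least $\kappa/2$ per iteration in conditional expectation. By optional stopping, the expected number of iterations is at most $2(n'/\kappa+1)$, where $n'=|V\setminus V_1|\le96m/\Delta$.

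We store $A$ and $X$ as bit arrays. \Sel\ alters the first array while visiting children and restores it afterwards. Each call of the three routines makes $\eps^{-O(1)}$ further calls. Apart from these it takes $\eps^{-O(1)}\min(\kappa\Delta,n+m)$ steps, the most expensive task being to read the adjacency lists of $I$. So in the worst case an iteration takes at most $K'\min(\kappa\Delta,n+m)$ steps, with $K'=\eps^{-O(k)}$. We pad every iteration to this length. The expected time of the loop is at most
\[
2K'(n'\Delta+n+m)\le200K'(n+m).
\]

\smallskip
\emph{The first loop.} Give each vertex $u$ the weight $1+\deg u$. Pad an iteration at $v$ to a fixed multiple of the total weight of $v$ and the lost vertices.

Let $\Delta_1=\Delta/48$, so that $\lambda\Delta_1\le1/4$. A failure is possible only if $1\le\deg v\le\Delta_1$, and it has probability at most $\lambda^2\deg v\le1/16$. It loses at most $2\Delta_1$ vertices, each of weight at most $2\Delta_1$. The expected weight lost is thus at most $(\deg v)/4$. So the weight of $V_1\setminus A$ falls by at least $(1+\deg v)/2$ in conditional expectation, at an expected cost of $O(1+\deg v)$ steps. The loop takes $O(n+m)$ expected steps. \hfill$\Box$

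\medskip
Interruptibility turns this into a statement about worst-case time. Stop the procedure after $2K(\delta)(n+m)$ steps. With probability at least $1/2$ it has finished, and then its output has law $\pi$. Restarting otherwise gives
\[
\PP\bigl(T>2jK(\delta)(n+m)\bigr)\le2^{-j},\qquad j=1,2,\dots.
\]
Like the algorithm of~\cite{FH}, the procedure is read-once: no random draw is stored for later use.

\subsection{Markov chains and other approaches}

Glauber dynamics mixes in $O_\delta(n\log n)$ updates in the range of Theorem~\ref{thm:main}. This was shown in~\cite{CLV} for bounded degree and in~\cite{CE,CFYZ} in general. The resulting samples are approximate, though rapid mixing can be converted into exact sampling at a polynomial cost~\cite{GLMP}.

Exact samplers with linear expected time were long confined to smaller fugacities~\cite{GJL,Huber,AJ}. Davies and Tan~\cite{DT} reach every $\lambda<\lambda_c(\Delta)$ for fixed $\Delta$. Liu, Wang, Yin and Zhou~\cite{LWYZ} obtain $O_\delta(n)$ expected operations for all $\Delta$. Both papers correct a local approximation by recursive sampling. By Theorem~\ref{thm:lower}, no interruptible algorithm can match the second bound on dense graphs.

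The closest interruptible result is that of Feng, Guo and Yin~\cite{FGY}. Their sampler takes linear time for $\lambda<\lambda_c(\Delta)$, but only on graphs of subexponential growth. On general graphs, Weitz's algorithm~\cite{Weitz} and the reduction of Jerrum, Valiant and Vazirani~\cite{JVV} give an interruptible sampler for $\lambda<\lambda_c(\Delta)$. Its time bound is a polynomial whose degree grows with $\Delta$ and with $1/\delta$.

Our two operations follow Weitz's recursion, and they resemble the recursive couplings of~\cite{GMP}. The routine \Sel\ is a truncated Bernoulli race~\cite{DHKN}.

\section{The Randomness Recycler}\label{sec:rr}

Correctness does not depend on the parameters above, or on the size of $\lambda$. In this section \Sel\ may be any balanced routine that uses fresh randomness and ignores $X$.

The invariant is that of~\cite{FH}: given what has been recorded, $X$ has law $\pi_A$. What is new is how little must be recorded. A successful call reveals nothing about its inner workings. For a failure we record its \emph{route}. This consists of the calls in progress, the vertex $v$ on which each enclosing call is working, and the answer of \Sel\ and the vertices inspected and found occupied in the failing call. The route determines the final current set.

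We say that a call \emph{turns $w$ into $w'$} on an event $\mathcal E$ if, for every $y$,
\[
\sum_xw(x)\,\PP(\mathcal E\text{ occurs and }X\text{ ends as }y\mid X\text{ starts as }x)=w'(y).
\]

\begin{lem}\label{lem:exact}
Let $s=(H,B)$. On success, $\Add_h(s)$ turns $w_H$ into $a_h(s)\,w_{H\cup B}$, and $\Rem_h(s)$ turns $w_{H\cup B}$ into $b_h(s)\,w_H$. On failure by a given route with final current set $A'$, each turns its initial measure into a constant multiple of $w_{A'}$.
\end{lem}

\begin{proof}
We use induction on $h$.

In \Rem, the sets that miss $B$ contribute $w_H$. The sets that meet $B$ in $\{v\}$ become $\lambda w_{H_0}$ once $v$ is deleted. If $h\ge1$, the calls to \Add\ turn this into $\lambda\prod_{s'}a_{h-1}(s')\,w_H$. Summing over $v$ gives (\ref{eq:b}).

In \Add, consider an independent set $x\cup I$ with $x\subseteq H$ and $I\subseteq B$. The answer ``insert $I$'' gives it weight $\PP(\text{insert }I)\lambda^{|x|}$. If $I=\{v\}$, it can also arise from ``clear $v$''. The calls to \Rem\ then turn $w_H$ into $D_vw_{H_0}$, and the additional weight is $\PP(\text{clear }v)D_v\lambda^{|x|}$. By (\ref{eq:bal}), the total is $a_h(s)\lambda^{|x\cup I|}$ in every case.

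Now consider failures. If the route passes through a child, the calculations above show that the child starts from a multiple of the measure of its current set, and the induction hypothesis applies. A failure by ``stop'', or because $I$ is not independent, only multiplies the measure by a constant.

In the remaining cases the route specifies a set $S\subseteq A$ of inspected vertices and the set $O=X\cap S$. If $O$ is not independent, the route has weight zero. Otherwise $x\mapsto x\setminus O$ is a bijection from the independent sets of $A$ with $x\cap S=O$ to the independent sets of $A'=A\setminus(S\cup N(O))$. The resulting measure is a constant times $\lambda^{|O|}w_{A'}$.
\end{proof}

The \emph{history} of the main program lists, for each iteration so far, either ``success'' or the route of its failure.

\begin{thm}\label{thm:correct}
Suppose that the call made in each iteration is determined by the preceding history, and that its duration is determined by the history at its end. Then, given the history after any number of iterations, $X$ has law $\pi_A$. If the program ends almost surely, its output has law $\pi$ and is independent of $T$.
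\end{thm}

\begin{proof}
The first assertion holds at the start, when $A=\emptyset$. Suppose it holds before an iteration. By Lemma~\ref{lem:exact}, each outcome turns $\pi_A$ into a multiple of the measure of the new current set, so it holds afterwards. Given any complete history, the output therefore has law $\pi_V$, and $T$ is a function of that history.
\end{proof}

The stack and the padding of Section~\ref{sec:wis} satisfy these hypotheses.

\section{Applications}\label{sec:app}

\paragraph{The critical fugacity.}
At $\lambda=\lambda_c(\Delta)$ there is no contraction to spare, and the constants $a(s)$ must be found by simulation instead. This creates two difficulties. The estimates may be wrong in places that a run never visits, yet the output must remain exact. Also, a call may take exponentially long, and simply cutting it off would bias the output.

The estimates come from the following result of Chen, Chen, Yin and Zhang~\cite[Theorem 1.1]{CCYZ}. On any graph with $n$ vertices and maximum degree $\Delta\ge3$, Glauber dynamics at fugacity $\lambda_c(\Delta)$ has mixing time $O(n^{2+4e+4e/(\Delta-2)}\log\Delta)$.

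\begin{thm}\label{thm:crit}
For graphs of maximum degree at most $\Delta$ and $\lambda=\lambda_c(\Delta)$, there is an interruptible perfect sampler for $\pi$ with expected running time $(n+\Delta)^{O(1)}$. The exponent is an absolute constant.
\end{thm}

\begin{proof}
Components can be treated one after another, and an isolated vertex needs a single coin. So let $G$ be connected, with $n\ge2$. As in~\cite{FH}, number the vertices so that each $v_i$ with $i<n$ has a later neighbor. The pairs $\sigma_i=(\{v_1,\dots,v_{i-1}\},\{v_i\})$ with $i<n$ are then inner.

We take $\kappa=1$ and drop the depth, since the recursion ends as $H$ shrinks. All pairs $s=(H,\{v\})$ below are inner. Write $s_i$ for the children of $s$, and $s_{ij}$ for the children of $s_i$. Define, with products over the pairs that exist,
\[
\Gamma_2(u)=\phi\Bigl(\lambda\prod_i\Bigl(1+\lambda\prod_j\frac1{1+\psi(u_{ij})}\Bigr)^{-1}\Bigr).
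\]
Telescoping gives $R(s)=\lambda Z(H_0)/Z(H)=\lambda\prod_i(1+R(s_i))^{-1}$. So $\Gamma_2$ maps the values $\phi(R(s_{ij}))$ to $\phi(R(s))$. Lemma~\ref{lem:contr}, used twice with $\ell=d$ and $\theta=0$, gives
\begin{equation}\label{eq:two}
|\Gamma_2(u)-\Gamma_2(u')|\le\Bigl(d^{-2}\sum_{i,j}(u_{ij}-u'_{ij})^2\Bigr)^{1/2}.
\end{equation}
Put $\rho=n^{-2}$, $\eta=\rho^2/10^5$, $r=\lceil(3/\eta)^4\rceil$ and $M=2^{18}$, and now let $J=\lceil M\ln(1/\eta)\rceil$. All numerical approximations below are made by fixed deterministic routines.

\smallskip
\emph{Step 1: estimates.} We have $R(s)=\lambda\,\pi_H(X\cap N(v)=\emptyset)$. The quoted mixing bound applies to the disjoint union of $G[H]$ and the star $K_{1,\Delta}$. By averaging over polynomially many runs, we obtain in bounded polynomial time an estimate $\hat R(s)\in[0,\lambda]$ whose error exceeds $\rho^2/256$ with probability at most $1/(n2^{n+1})$.

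As in Adleman's argument~\cite{Adleman}, we draw the randomness for this procedure once, as a \emph{seed}, and use it for every $s$. With probability at least $1/2$ the seed is \emph{accurate}, meaning that all of the at most $n2^n$ estimates are within $\rho^2/256$. From now on the seed is fixed, and it is not assumed to be accurate unless we say so.

Let $u_s$ be a rational number within $\rho/8$ of $\phi(\hat R(s))+(|H|+1)\rho$. Since $\phi(4)<3$, we have $\rho/2<u_s\le4$. Compute $\Gamma_2((u_{s_{ij}}))$ to within $\rho/8$. Call $s$ \emph{good} if the result is at most $u_s-5\rho/8$, and \emph{bad} otherwise. Thus
\begin{equation}\label{eq:good}
\Gamma_2((u_{s_{ij}}))\le u_s-\rho/2\qquad\text{for good }s .
\end{equation}
If the seed is accurate, then $u_s$ is within $\rho/4$ of $\phi(R(s))+(|H|+1)\rho$. The set $H$ of a grandchild is smaller by at least two, so (\ref{eq:two}) gives $\Gamma_2((u_{s_{ij}}))\le u_s-3\rho/4$. Hence for an accurate seed every pair is good.

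\smallskip
\emph{Step 2: constants that allow for bad pairs.} Define $p_s=1$ if $s$ is bad, and $p_s=d^{-2}\sum_{i,j}p_{s_{ij}}$ if $s$ is good. A coin of probability $p_s$ can be flipped in polynomial time. Show heads if the present pair is bad. Otherwise pick $(i,j)\in\{1,\dots,d\}^2$ uniformly and move to $s_{ij}$, showing tails if it does not exist.

Let
\[
g_s(p)=\frac1{1+\psi(u_s+3\sqrt p)} .
\]
For $0\le i\le r$ choose a rational $\alpha_s(i)\le1$ with $g_s(i/r)\le\alpha_s(i)\le g_s(i/r)+\eta/2$. Let $\beta_s(p)$ be the mean of $\alpha_s(S)$ when $S$ is binomial with parameters $r$ and $p$. The derivative of $1/(1+\psi)$ is at most $1/2$ in absolute value, so $|g_s(p)-g_s(p')|\le\frac32|p-p'|^{1/2}$. It follows that
\[
\beta_s(p)\le g_s(p)+\eta/2+\tfrac32r^{-1/4}\le g_s(p)+\eta .
\]
We shall build a balanced \Sel\ with $a(s)=\beta_s(p_s)$. By (\ref{eq:b}), the corresponding value of $D_v$ is
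\[
D=\prod_i\Bigl(1+\lambda\prod_ja(s_{ij})\Bigr).
\]

A \emph{row} at $s$ is a random point $(\xi,\zeta)$, obtained as follows. Flip the coin of each grandchild $r$ times, let $S_{ij}$ be the number of heads, and put
\[
\xi=\begin{cases}1&s\text{ bad},\\ d^{-2}\sum_{i,j}S_{ij}/r&s\text{ good},\end{cases}
\qquad
\zeta=\frac1M\prod_i\Bigl(1+\lambda\prod_j\alpha_{s_{ij}}(S_{ij})\Bigr).
\]
By independence, a row has mean $(p_s,D/M)$. We claim that every possible row lies in
\[
\mathcal K=\Bigl\{(p,z)\in[0,1]\times[1/M,1]:\ \frac{\lambda}{Mz}\le\psi\bigl(u_s-\rho/2+3\sqrt p\bigr)\Bigr\}.
\]
The range of $\zeta$ is correct by (\ref{eq:crude}). If $s$ is bad, the inequality holds because $\psi(3)>4\ge\lambda$. If $s$ is good, then the lower bound on $\alpha$, followed by (\ref{eq:two}) and (\ref{eq:good}), gives
\[
\phi\Bigl(\frac\lambda{M\zeta}\Bigr)\le\Gamma_2\Bigl(\bigl(u_{s_{ij}}+3\sqrt{S_{ij}/r}\bigr)\Bigr)\le u_s-\rho/2+3\sqrt\xi .
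\]
The set $\mathcal K$ is convex, because $1/\psi$ is convex and decreasing on $(0,\infty)$ and $\sqrt p$ is concave.

\smallskip
\emph{Step 3: exact selection.} Define the polynomials
\[
f_0=\beta_s(p),\qquad f_1=\beta_s(p)\,\lambda(1-z)^J,\qquad f_2=\beta_s(p)\,\frac\lambda M\sum_{i<J}(1-z)^i .
\]
By (\ref{eq:geom}), it suffices to return ``insert $\emptyset$'', ``insert $\{v\}$'' and ``clear $v$'' with probabilities $f_0$, $f_1$ and $f_2$, evaluated at $(p_s,D/M)$.

Let $(p,z)\in\mathcal K$ and $u=u_s+3\sqrt p\le7$. Then $1+\psi(u)\le275$, and by convexity $\psi(u)-\psi(u-\rho/2)\ge\psi(\rho/2)\ge\rho^2/16$. Since $\lambda/(Mz)\le4$ and $(1-z)^J\le\eta$,
\begin{equation}\label{eq:margin}
f_0+f_1+f_2\le\bigl(g_s(p)+\eta\bigr)\Bigl(1+\frac\lambda{Mz}+4\eta\Bigr)\le1-\frac{\rho^2}{4400}+10\eta\le1-2\eta .
\end{equation}

We use this margin through the Bernstein polynomial method for Bernoulli factories~\cite{KO,NP}. Each $f_i(p,z)$ is the mean of a function $Y_i\ge0$ of $r$ flips of a $p$-coin and $J$ flips of a $z$-coin. To obtain $Y_i$, replace $\beta_s(p)$ by $\alpha_s$ of the number of heads of the first coin, and each $(1-z)^j$ by the indicator that the second coin begins with $j$ tails. Then $Y_0+Y_1+Y_2\le5+J$.

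Draw $N=\lceil(5+J)(r+J)^2/\eta\rceil$ independent rows. Imagine choosing $r+J$ distinct rows in random order, and using the $\xi$ of the first $r$ and the $\zeta$ of the rest as the probabilities of these flips. Let $\hat f_i\ge0$ be the conditional mean of $Y_i$ given the $N$ rows. Distinct rows are independent, so $\hat f_i$ has mean $f_i(p_s,D/M)$.

If the rows were chosen with replacement, the conditional mean would be $f_i$ at the average of the rows, which lies in $\mathcal K$. A repetition has probability at most $(r+J)^2/N$. So (\ref{eq:margin}) shows that, whatever the rows are,
\[
\hat f_0+\hat f_1+\hat f_2\le1-\eta .
\]

The $\hat f_i$ can be computed in polynomial time. Indeed, the mean of $Y_i$ is multilinear in the probabilities of the separate flips. Hence $\hat f_i$ is obtained from $f_i$ by replacing each monomial $p^jz^{j'}$ with $j!\,j'!\,(N-j-j')!/N!$ times the coefficient of $x^jy^{j'}$ in $\prod_{\text{rows}}(1+\xi x+\zeta y)$.

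\Sel\ now returns the three answers with probabilities $\hat f_0,\hat f_1,\hat f_2$, and ``stop'' otherwise. It is balanced for every seed, and it runs in bounded polynomial time. We also have a \emph{boosted} version, which uses the probabilities $\hat f_i/(1-\eta)$.

\smallskip
\emph{Step 4: bounding the length of a run.} The \emph{ideal run} starts from $A=X=\emptyset$, calls $\Add(\sigma_1),\dots,\Add(\sigma_{n-1})$, and gives up at any failure. By Lemma~\ref{lem:exact}, it outputs each independent set $y\subseteq V\setminus\{v_n\}$ with probability $a^*\lambda^{|y|}$, where $a^*=\prod_ia(\sigma_i)$.

For an accurate seed every $p_s$ is $0$, so $a(\sigma_i)\ge g_{\sigma_i}(0)$. Also $u_{\sigma_i}\le\phi(R(\sigma_i))+n\rho$, and $\ln(1+\psi)$ has derivative at most $1$. The ideal run then succeeds with probability
\[
\prod_{i<n}a(\sigma_i)(1+R(\sigma_i))\ge e^{-n^2\rho}=e^{-1}.
\]

A \emph{checkpoint} is the state of the ideal run at the start of a call to \Add. It is specified by the vertices of the calls in progress, which form a sequence of distinct vertices, together with an independent subset $X$ of the current set. So the checkpoints can be given distinct codes in a set of size $N'=(n+1)^n2^n$, and valid codes are easy to recognize. A run visits each checkpoint at most once, and the work between consecutive checkpoints is polynomial.

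By Lemma~\ref{lem:exact}, the probability $\mathcal G(\chi)$ of visiting a checkpoint $\chi$ is the product of the following factors:
\begin{itemize}
\item $\lambda$ for each occupied vertex, and $\lambda$ for each \Rem\ in progress;
\item $\PP(\text{clear})$ for each enclosing \Add\ in progress;
\item $a(s')$ or $b(s')$ for each completed \Add\ or \Rem\ that was called directly by the main run or by a call in progress.
\end{itemize}
\Sel\ supplies coins of probability $a(s')$ and $\PP(\text{clear})$, and hence also of probability $b(s')/5$. At most $2n^2$ of the factors are of the form $\lambda$ or $b(s')$. So with $U=5^{2n^2}$, we can flip a coin of probability $\mathcal G(\chi)/U$ in bounded polynomial time.

Let $\tau=\lceil\eta^{-1}\ln(N'U)\rceil$, so that $N'U(1-\eta)^\tau\le1$. Carry out one of the following two experiments, each with probability $1/2$.
\begin{enumerate}
\item Perform the ideal run, giving up if it needs a $\tau$th call to \Sel.
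\item Pick a uniform code, and give up unless it is a checkpoint $\chi$. Continue with probability $(\mathcal G(\chi)/U)\cdot N'U(1-\eta)^\tau$. Resume the run from $\chi$ with the boosted \Sel, and give up unless it succeeds after exactly $\tau$ further calls to \Sel.
\end{enumerate}
The second experiment starts from $\chi$ with probability $\mathcal G(\chi)(1-\eta)^\tau$. Boosting multiplies the probability of each successful sequence of $\tau$ answers by $(1-\eta)^{-\tau}$. A successful ideal run with at least $\tau$ calls to \Sel\ has exactly one checkpoint at which $\tau$ calls remain. So the second experiment outputs $y$ with exactly the probability that the ideal run outputs $y$ after $\tau$ or more calls. The first experiment accounts for the shorter runs. Altogether $y$ is output with probability $\frac12a^*\lambda^{|y|}$, in bounded polynomial time.

\smallskip
A \emph{trial} draws a fresh seed, performs this procedure, and then adds $v_n$ with the routine $\Add_0$ of Section~\ref{sec:wis}, giving up at any failure. For every seed, a trial outputs each independent set $y$ of $G$ with probability proportional to $\lambda^{|y|}$. It succeeds with probability at least $\frac12\cdot\frac12\cdot e^{-1}\cdot\frac15>\frac1{60}$. Pad all trials to the same polynomial length and repeat until one succeeds. The output has law $\pi$ and is independent of the number of trials.
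\end{proof}

The equality $\lambda=\lambda_c(\Delta)$ was used only to obtain the estimates in Step 1. For any $\lambda\le\lambda_c(\Delta)$, the proof converts a randomized polynomial-time estimator of $R(s)$ into an interruptible perfect sampler.

\paragraph{The cost of interruptibility.}
A typical independent set at fugacity $\Theta(1/\Delta)$ is small, and it can be produced without reading most of the graph~\cite{LWYZ}. An interruptible algorithm, however, must be able to produce every independent set by its earliest finishing time.

\begin{thm}\label{thm:lower}
Fix $\lambda>0$. Consider an interruptible perfect sampler for graphs of maximum degree at most $\Delta$, which may learn degrees for free and reads at most one adjacency-list entry per step. On every bipartite input with $m$ edges, $T\ge m-\Delta$ almost surely.
\end{thm}

\begin{proof}
Let $S$ be one side of the bipartition, and suppose that $\PP(T<m-\Delta)>0$. Since $\pi(S)>0$, independence gives $\PP(T<m-\Delta,\ X=S)>0$.

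In such a run, more than $\Delta$ edges are not read from either end. Pairwise intersecting edges of a bipartite graph form a star, so two of the unread edges are disjoint. Call them $uv$ and $u'v'$, with $u,u'\in S$. There are finitely many possibilities, so for one fixed choice of these edges such a run has positive probability.

Replace $uv$ and $u'v'$ by $uu'$ and $vv'$, in the same list positions. The new graph is simple, has the same degrees, and agrees with the old one on every entry read. On the new graph the algorithm therefore outputs $S$ with positive probability. But $S$ is no longer independent, a contradiction.
\end{proof}

Writing the output as a bit vector takes $n$ steps, and $\Delta<n$ for the true maximum degree. So the order $n+m$ in Theorem~\ref{thm:main} is best possible on every bipartite graph.

\section{Conclusion}\label{sec:conc}

For fixed $\Delta$ and $\lambda$, and assuming $NP\ne RP$, weighted independent sets have a polynomial-time interruptible perfect sampler exactly when $\lambda\le\lambda_c(\Delta)$. With a fixed gap below the threshold, the cost is $\Theta(n+m)$ for all degrees. On dense bipartite graphs this exceeds the cost of perfect sampling without interruptibility by a factor of the order of the average degree.

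The statement one would most like is a bound of $O(n+m)$, with an absolute constant, for all $\lambda\le\lambda_c(\Delta)$. We have neither proved nor refuted it. The constant in Theorem~\ref{thm:main} is exponential in $1/\delta$, up to logarithms. The exponent in Theorem~\ref{thm:crit} is large, and that algorithm stores a seed, so it is not read-once. A natural next step would be a linear bound whose constant is polynomial in $1/\delta$.

\begin{thebibliography}{99}\small
\bibitem{Adleman} L.~Adleman. Two theorems on random polynomial time. \emph{FOCS}, 1978.
\bibitem{AJ} K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.} 51, 2022.
\bibitem{CCYZ} X.~Chen, Z.~Chen, Y.~Yin and X.~Zhang. Rapid mixing at the uniqueness threshold. \emph{STOC}, 2025. arXiv:2411.03413.
\bibitem{CFYZ} X.~Chen, W.~Feng, Y.~Yin and X.~Zhang. Optimal mixing for two-state anti-ferromagnetic spin systems. \emph{FOCS}, 2022.
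\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.
\bibitem{CLV} Z.~Chen, K.~Liu and E.~Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. \emph{STOC}, 2021.
\bibitem{DT} E.~Davies and B.~Tan. Perfect marginal sampling throughout strict tree uniqueness. arXiv:2612.19537, 2026.
\bibitem{DHKN} S.~Dughmi, J.~Hartline, R.~Kleinberg and R.~Niazadeh. Bernoulli factories and black-box reductions in mechanism design. \emph{J. ACM} 68, 2021.
\bibitem{FGY} W.~Feng, H.~Guo and Y.~Yin. Perfect sampling from spatial mixing. \emph{Random Structures Algorithms} 61, 2022.
\bibitem{Fill} J.~A. Fill. An interruptible algorithm for perfect sampling via Markov chains. \emph{Ann. Appl. Probab.} 8, 1998.
\bibitem{FH} J.~A. Fill and M.~Huber. The randomness recycler: a new technique for perfect sampling. \emph{FOCS}, 2000. arXiv:math/0009242.
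\bibitem{GSV} A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models. \emph{Combin. Probab. Comput.} 25, 2016.
\bibitem{GLMP} A.~G\"obel, J.~Liu, P.~Manurangsi and M.~Pappik. Perfect sampling from rapid mixing. arXiv:2410.00882, 2024.
\bibitem{GMP} L.~A. Goldberg, R.~Martin and M.~Paterson. Strong spatial mixing with fewer colors for lattice graphs. \emph{SIAM J. Comput.} 35, 2005.
\bibitem{GJL} H.~Guo, M.~Jerrum and J.~Liu. Uniform sampling through the Lov\'asz local lemma. \emph{J. ACM} 66, 2019.
\bibitem{Huber} M.~Huber. Partially recursive acceptance rejection. arXiv:1701.00821, 2017.
\bibitem{JVV} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.
\bibitem{KO} M.~Keane and G.~O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4, 1994.
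\bibitem{LLY} L.~Li, P.~Lu and Y.~Yin. Correlation decay up to uniqueness in spin systems. \emph{SODA}, 2013.
\bibitem{LWYZ} H.~Liu, C.~Wang, Y.~Yin and C.~Zhou. Exact local sampling from coupling independence. arXiv:2612.31093, 2026.
\bibitem{NP} \c{S}.~Nacu and Y.~Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} 15, 2005.
\bibitem{PW} J.~Propp and D.~Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9, 1996.
\bibitem{SSSY} A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c} and Y.~Yin. Spatial mixing and the connective constant: optimal bounds. \emph{Probab. Theory Related Fields} 168, 2017.
\bibitem{Sly} A.~Sly. Computational transition at the uniqueness threshold. \emph{FOCS}, 2010.
\bibitem{SS} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.} 42, 2014.
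\bibitem{Weitz} D.~Weitz. Counting independent sets up to the tree threshold. \emph{STOC}, 2006.
\end{thebibliography}

\end{document}
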